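\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Maya}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Pieri rules for Demazure characters]{Pieri rules for Demazure characters \\ and an obstruction to a \\ Littlewood--Richardson rule}
\author{Claude}
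\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 05E05; Secondary 05E10, 14N15, 68Q17}

\keywords{Demazure characters, key polynomials, Pieri rule, symmetric group characters}

\begin{abstract}
  Key polynomials are the Demazure characters of the general linear group. Assaf and Quijada expanded the product of a key polynomial with $x_1+\cdots+x_k$ in the key basis, with coefficients $\pm1$. We give explicit cancellation-free, multiplicity-free key expansions for the product of any key polynomial with $h_m(x_1,\ldots,x_k)$ and with $e_m(x_1,\ldots,x_k)$, for all $m$ and $k$. For a general Schur factor $s_\lambda(x_1,\ldots,x_k)$, we show that every irreducible character value of a symmetric group occurs as a coefficient, up to sign and a power of $2$, in a product of polynomial size. It follows that there is no cancellation-free rule for general $\lambda$ unless the polynomial hierarchy collapses.
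\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:introduction}

The multiplication of Schur polynomials is described by three classical rules. The Pieri rule treats a factor indexed by one row, the dual Pieri rule treats a factor indexed by one column, and the Littlewood--Richardson rule treats an arbitrary factor. All three are free of cancellation, and the first two are also free of multiplicity.

The characters of Demazure modules \cite{Dem74} for the general linear group are called \emph{key polynomials} \cite{LS90,RS95}. They form a basis $\{\key_{\ba}\}$ of $\ZZ[x_1,\ldots,x_n]$, indexed by weak compositions, which contains the Schur polynomials in $x_1,\ldots,x_k$ for every $k\le n$. One may therefore ask for analogs of the three rules that describe the integers $C(\ba,\bb,k;\lambda)$ in
\[
  \key_{\ba}\cdot s_\lambda(x_1,\ldots,x_k)=\sum_{\bb} C(\ba,\bb,k;\lambda)\,\key_{\bb}.
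\]
For $k=n$ these are nonnegative, and Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11} give a rule for them. For $k<n$ they can be negative.

Assaf and Quijada \cite[Theorem~3.3.6]{AQ19}, \cite{AQ23} give a cancellation-free formula for $\lambda=(1)$, in which all nonzero coefficients are $\pm1$. For $\lambda=(m)$ they conjectured a cancellation-free expansion \cite{AQ18}, and they express the product as the generating polynomial of an overlapping union of sets of Kohnert diagrams \cite[Theorem~6.1.5]{AQ19}. The inclusion--exclusion over this union is carried out there only for $m=1$. For arbitrary $\lambda$, Assaf \cite{Ass21} gives a nonnegative expansion into Demazure atoms and derives a signed key expansion from it, again by inclusion--exclusion. Hodges \cite{Hod26} has shown that atom positivity fails for general products of two key polynomials.

We address all three rules, with no restriction on $\ba$ or $k$. Theorem~\ref{thm:row} is a Pieri rule for every $m$, in which each coefficient is the determinant of an explicit matrix and equals $0$, $1$ or $-1$. Theorem~\ref{thm:column} is a dual Pieri rule for every $m$, a signed sum of pairwise distinct key polynomials. For $m=1$, both compute the expansion of Assaf and Quijada. Rows and columns are the only shapes for which the product is always multiplicity-free.

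For the third rule our answer is negative. In Theorem~\ref{thm:characters} we show that each character value $\chi^\lambda(\rho)$ of a symmetric group, multiplied by $\pm2^{\ell(\rho)}$, is a coefficient $C(\ba,\bb,k;\nu)$ whose indices have polynomial size. Together with a theorem of Ikenmeyer, Pak and Panova \cite{IPP}, this rules out a cancellation-free Littlewood--Richardson rule for key polynomials, even with one Schur factor, unless the polynomial hierarchy collapses.

Our proofs do not use insertion. For columns, we commute the multiplier past Demazure operators, as Fulton and Lascoux \cite{FL94} and Pittie and Ram \cite{PR99} do for line bundles in $K$-theory. Related Pieri formulas for special Schubert classes in $K$-theory appear in \cite{LS07,NNS26}. For rows, we describe the atom expansion by inequalities and evaluate the resulting M\"obius sum in an exterior algebra. For general shapes, we use the Pieri rule to show that certain generating functions of coefficients are closed under products, and we construct such functions that imitate power sums.

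%
\section{Key combinatorics}
%
\label{sec:background}

In Section~\ref{sec:background-operators}, we recall the definition of key polynomials by operators. In Section~\ref{sec:background-order}, we recall Demazure atoms and the order that relates the two bases.

We follow \cite{Mac95} for symmetric functions. Weak compositions have length $n$, and we call their indices \emph{rows}. The decreasing rearrangement of $\ba$ is $\sort(\ba)$, and $|\ba|$ is the sum of its parts. We write $[k]=\{1,\ldots,k\}$, and $\ind(P)$ for the indicator of a statement $P$. The coefficient of a basis element $f$ in $g$ is $[f]\,g$.

\subsection{Demazure operators}
\label{sec:background-operators}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[
  \partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i(x_if)=s_if+x_i\partial_if .
\]
The $\pi_i$ are idempotent and satisfy the braid relations. Each $\pi_i$ is linear over the polynomials symmetric in $x_i,x_{i+1}$, with $\pi_i(1)=1$ and $\pi_i(x_{i+1})=0$.

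\begin{definition}
  The \emph{key polynomial} $\key_{\ba}$ is $x^{\ba}$ if $\ba$ is weakly decreasing, and in general is determined by $\key_{s_i\ba}=\pi_i\key_{\ba}$ whenever $a_i>a_{i+1}$.
\end{definition}

If $a_i\le a_{i+1}$, then $\pi_i\key_{\ba}=\key_{\ba}$. Adding $1$ to every part multiplies $\key_{\ba}$ by $x_1\cdots x_n$. If $\ba$ is weakly increasing, then $\key_{\ba}=s_{\sort(\ba)}(x_1,\ldots,x_n)$.

Let $\Delta_\gamma=\det(x_i^{\gamma_j})$, and let $\delta=(n-1,\ldots,1,0)$, with its length adapted to the number of variables in use. The operator $\pi_{w_0}$ of the longest permutation satisfies $\pi_{w_0}x^\gamma=\Delta_{\gamma+\delta}/\Delta_\delta$ and $\pi_{w_0}\pi_i=\pi_{w_0}$. Hence
\begin{equation}
  \pi_{w_0}(f\cdot\pi_ig)=\pi_{w_0}(\pi_if\cdot\pi_ig)=\pi_{w_0}(\pi_if\cdot g).
  \label{e:adjoint}
\end{equation}

\subsection{Left swap order}
\label{sec:background-order}

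For $0\le i\le n$ and $j\ge1$, let
\[ \ba[i,j]=\#\{r\le i\mid a_r\ge j\}. \]
Write $\bc\preceq\ba$ if $\bc$ is a rearrangement of $\ba$ and $\bc[i,j]\ge\ba[i,j]$ for all $i,j$. This is Bruhat order on rearrangements, called the \emph{left swap order} in \cite{AQ19}. The \emph{Demazure atoms} $\atom_{\bc}$ of \cite{LS90} are the basis determined by
\begin{equation}
  \key_{\ba}=\sum_{\bc\preceq\ba}\atom_{\bc}.
  \label{e:atoms}
\end{equation}

We regard a permutation in $S_n$ as a weak composition and call its entries \emph{labels}. The \emph{standardization} $\std(\bb)\in S_n$ labels the parts of $\bb$ from smallest to largest, breaking ties from left to right. We use two standard facts; see \cite[Chapter~2]{BB05}.

\begin{proposition}
  \label{prop:bruhat}
  \begin{enumerate}
  \item Let $y\in S_n$, and let $c_r$ be the $y_r$th smallest part of $\bb$. Then $\bc\preceq\bb$ if and only if $y\preceq\std(\bb)$.
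  \item The M\"obius function of $S_n$ at a pair $v\preceq y$ is $\sgn(v)\sgn(y)$.
  \end{enumerate}
\end{proposition}

%
\section{Key formulas}
%
\label{sec:formulas}

We state the rule for rows in Section~\ref{sec:formulas-row}, the rule for columns in Section~\ref{sec:formulas-column}, and the obstruction for general shapes in Section~\ref{sec:formulas-general}. Throughout, $1\le k\le n$.

\subsection{Rows}
\label{sec:formulas-row}

We attach to each row $r$ a set of rows whose lengths in $\bb$ lie between $a_r$ and $b_r$. We then make these sets disjoint on either side of $k$.

\begin{definition}
  \label{def:blocks}
  Given weak compositions $\ba,\bb$, let $v=\std(\bb)$ and set
  \begin{align*}
    I_r&=\{s\mid b_s\ge a_r,\ v_s\le v_r\}, & B_r&=I_r\setminus(I_1\cup\cdots\cup I_{r-1}) && \text{for } r\le k,\\
    I_r&=\{s\mid b_s\le a_r,\ v_s\ge v_r\}, & B_r&=I_r\setminus(I_{r+1}\cup\cdots\cup I_{n}) && \text{for } r> k.
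  \end{align*}
  Let $M_k(\ba,\bb)$ be the $n\times n$ matrix with $(r,s)$ entry $\ind(s\in B_r)$. A \emph{transversal} is a permutation $\sigma$ with $\sigma(r)\in B_r$ for all $r$.
\end{definition}

\begin{theorem}
  \label{thm:row}
  For every weak composition $\ba$ and all $k$ and $m$, we have
  \begin{equation}
    \key_{\ba}\cdot h_m(x_1,\ldots,x_k)=\sum_{\bb}\det M_k(\ba,\bb)\;\key_{\bb},
    \label{e:row}
  \end{equation}
  summed over all $\bb$ such that $\sort(\bb)/\sort(\ba)$ is a horizontal $m$-strip. The determinant is $\sgn(\sigma)$ if there is exactly one transversal $\sigma$, and is $0$ otherwise.
\end{theorem}

\begin{example}
  Let $\ba=(2,0,3,2)$, $k=3$ and $m=2$. For $\bb=(3,2,3,1)$ we have $v=3241$ and
  \[ B_1=\{1,2\},\qquad B_2=\{4\},\qquad B_3=\{3\},\qquad B_4=\{2,4\}. \]
  The only transversal exchanges $2$ and $4$, so $\key_{(3,2,3,1)}$ has coefficient $-1$. For $\bb=(4,2,3,0)$ we have $I_3=\{3\}\subset I_1$, so $B_3$ is empty and $\key_{(4,2,3,0)}$ does not occur.
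\end{example}

\subsection{Columns}
\label{sec:formulas-column}

For columns, we first rearrange the labels of $\ba$ and then lengthen the parts that carry certain labels.

\begin{definition}
  \label{def:arrow}
  For $w,v\in S_n$, write $w\to_k v$ if
  \begin{enumerate}
  \item $w_r\le v_r$ for $r\le k$, and $w_r\ge v_r$ for $r>k$;
  \item there are no rows $r<s\le k$ with $w_r<v_s<v_r$;
  \item there are no rows $r>s>k$ with $v_r<v_s\le w_r$.
  \end{enumerate}
  A label $p=v_s$ with $s\le k$ is \emph{lowered}, \emph{fixed} or \emph{raised} according as $s$ is less than, equal to or greater than $w^{-1}(p)$. A \emph{marking} of $v$ is a set $Z$ consisting of all of the lowered labels and any number of the fixed labels.
\end{definition}

Let $\bar a_1\le\cdots\le\bar a_n$ be the parts of $\ba$ in increasing order.

\begin{definition}
  A pair $(v,Z)$ is \emph{$k$-admissible for $\ba$} if $\std(\ba)\to_kv$, the set $Z$ is a marking of $v$, and $\bar a_p+\ind(p\in Z)$ is weakly increasing in $p$. Its \emph{shape} $\bb(v,Z)$ has $r$th part $\bar a_{v_r}+\ind(v_r\in Z)$.
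\end{definition}

\begin{theorem}
  \label{thm:column}
  For every weak composition $\ba$ and all $k$ and $m$, we have
  \begin{equation}
    \key_{\ba}\cdot e_m(x_1,\ldots,x_k)=\sum_{(v,Z)}(-1)^{\#\{\text{raised labels}\}}\;\key_{\bb(v,Z)},
    \label{e:column}
  \end{equation}
  summed over the $k$-admissible pairs with $\#Z=m$. Distinct pairs have distinct shapes.
\end{theorem}

\begin{example}
  Let $\ba=(1,0,0,1)$, $k=3$ and $m=2$, so that $\std(\ba)=3124$. The admissible pairs are
  \[ (3124,\{1,2\}),\ (4123,\{2,4\}),\ (3142,\{3,4\}),\ (3241,\{2,4\}),\ (4231,\{2,4\}). \]
  Only the last has a raised label, namely $3$. Therefore
  \[ \key_{(1,0,0,1)}\, e_2(x_1,x_2,x_3)=\key_{(1,1,1,1)}+\key_{(2,0,1,1)}+\key_{(2,0,2,0)}+\key_{(1,1,2,0)}-\key_{(2,1,1,0)}. \]
\end{example}

\subsection{General shapes}
\label{sec:formulas-general}

The two rules account for every shape whose products are always multiplicity-free.

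\begin{corollary}
  We have $|C(\ba,\bb,k;\lambda)|\le1$ for all $n,\ba,\bb,k$ if and only if $\lambda$ is a single row or a single column.
\end{corollary}

\begin{proof}
  One direction is Theorems~\ref{thm:row} and~\ref{thm:column}. For the other, take $k=n=|\lambda|$, $\ba=(0,1,\ldots,n-1)$ and $\bb=(1,2,\ldots,n)$. The coefficient is $\langle h_1^n,s_\lambda\rangle$, the number of standard tableaux of shape $\lambda$.
\end{proof}

For other shapes one could still hope for a rule without cancellation. The next result stands in the way. The \emph{size} of a triple $(\ba,\bb,k)$ is $n+|\ba|+|\bb|$.

\begin{theorem}
  \label{thm:characters}
  Given partitions $\lambda,\rho$ of $m$, one can compute, in time polynomial in $m$, a triple $(\ba,\bb,k)$ and a partition $\nu$, both of size polynomial in $m$, such that
  \[ C(\ba,\bb,k;\nu)=\pm\,2^{\ell(\rho)}\chi^\lambda(\rho). \]
\end{theorem}

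In a cancellation-free rule, all objects that contribute to a given coefficient have the same sign, so there are exactly $|C(\ba,\bb,k;\nu)|$ of them. If the objects have polynomial size and can be recognized in polynomial time, as tableaux and Kohnert diagrams can, then $|C|$ lies in the class $\#\mathsf P$.

\begin{corollary}
  \label{cor:hard}
  With all input written in unary, deciding whether $C(\ba,\bb,k;\nu)=0$ is $\mathsf{C_=P}$-hard. If $|C|$ is in $\#\mathsf P$, then the polynomial hierarchy collapses to its second level.
\end{corollary}

\begin{proof}
  Ikenmeyer, Pak and Panova \cite{IPP} prove that deciding whether $\chi^\lambda(\rho)=0$, with unary input, is $\mathsf{C_=P}$-complete under many-one reductions. They also show that if vanishing of an integer-valued function $f$ is $\mathsf{C_=P}$-hard and $|f|\in\#\mathsf P$, then the hierarchy collapses to its second level. Theorem~\ref{thm:characters} is a many-one reduction from their problem to ours.
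\end{proof}

%
\section{Key operators}
%
\label{sec:operators}

We now prove Theorem~\ref{thm:column}. In Section~\ref{sec:operators-commute}, we establish an operator identity that does not depend on the parts of $\ba$. In Section~\ref{sec:operators-ties}, we apply it to a monomial and account for equal parts. In Section~\ref{sec:operators-x1}, we record the case $k=m=1$, which is needed for the Pieri rule.

\subsection{A commutation formula}
\label{sec:operators-commute}

Attach the variable $z_p=x_{n+1-p}$ to the label $p$. Define operators $\Pi_w$ as follows. If $w$ is decreasing, then $\Pi_w=1$. If $p+1$ precedes $p$ in $w$, and $w'$ results from exchanging these two labels, then $\Pi_{w'}=\Pi_w\pi_{n-p}$. Thus
\begin{equation}
  \Pi_w\big(z_1^{\mu_1}\cdots z_n^{\mu_n}\big)=\key_{(\mu_{w_1},\ldots,\mu_{w_n})}\qquad\text{for }\mu_1\le\cdots\le\mu_n .
  \label{e:Pi}
\end{equation}
If $w\to_kv$, let
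\[ g(w,v)=(-1)^{\#\{\text{raised labels}\}}\prod_{p\text{ lowered}}z_p\prod_{p\text{ fixed}}(1+z_p), \]
and otherwise let $g(w,v)=0$. The monomials of $g(w,v)$ correspond to markings.

\begin{proposition}
  \label{prop:commute}
  For every $w\in S_n$, we have the identity of operators
  \begin{equation}
    (1+x_1)\cdots(1+x_k)\,\Pi_w=\sum_v\Pi_v\;g(w,v).
    \label{e:commute}
  \end{equation}
  Moreover, if $w\to_kv$ and $p$ precedes $p+1$ in $w$ but not in $v$, then every marking of $v$ contains $p+1$ and omits $p$.
\end{proposition}

\begin{proof}
  If $w$ is decreasing, then $w\to_kv$ only for $v=w$, and Eq.~\eqref{e:commute} is clear. Now let $w,w'$ be as above, and assume Eq.~\eqref{e:commute} for $w$. Write $x=z_{p+1}$ and $y=z_p$, and drop the subscript $n-p$ from $s,\partial,\pi$. Pair up the permutations as $v,v'$, where $p+1$ precedes $p$ in $v$ and $v'$ results from exchanging them. For any polynomial $g$ we have the operator identities
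  \[ g\,\pi=\pi\,(sg)+(x\partial g),\qquad \pi\, g\,\pi=\pi\,(\pi g). \]
  Multiplying Eq.~\eqref{e:commute} on the right by $\pi$, we see that it suffices to prove
  \begin{equation}
    g(w',v)=x\,\partial g(w,v),\qquad g(w',v')=s\,g(w,v)+\pi\, g(w,v').
    \label{e:exchange}
  \end{equation}

  To do so, we compute $g$ one label at a time. For any pair $w,v$ and label $q$, let
  \[ L_q=\{r\mid w_r<q\le v_r\},\qquad R_q=\{r\mid v_r<q\le w_r\}. \]
  The \emph{step} of $q$ is $(i,j)=(w^{-1}(q),v^{-1}(q))$. It changes $(L,R)=(L_q,R_q)$ into $(L_{q+1},R_{q+1})$ as follows. If $i=j$, nothing changes. Otherwise $i$ leaves $R$ if it lies there and joins $L$ if not, while $j$ leaves $L$ if it lies there and joins $R$ if not. Definition~\ref{def:arrow}(1) says that each $L_q$ is contained in $[k]$ and each $R_q$ is disjoint from $[k]$. Hence $w\to_kv$ if and only if every step is \emph{legal}, meaning that
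  \begin{itemize}
  \item $i\in[k]\cup R\cup\{j\}$;
  \item if $j\le k$, then $j\in L\cup\{i\}$ and no element of $L$ is less than $j$;
  \item if $j>k$, then no element of $R$ is greater than $j$.
  \end{itemize}
  Note that a legal step with $j>k$ has $i\le j$. Give such a step weight $1$. Give a legal step with $j\le k$ weight $z_q$, $1+z_q$ or $-1$ according as $j<i$, $j=i$ or $j>i$. Give an illegal step weight $0$. Then $g(w,v)$ is the product of the weights.

  The four pairs in Eq.~\eqref{e:exchange} have the same steps, taken from the same sets, at all labels other than $p$ and $p+1$. Those steps contribute a common factor free of $x$ and $y$, which we may assume is nonzero and cancel. Let $(L,R)=(L_p,R_p)$. Let $i<i'$ be the rows of $p,p+1$ in $w'$, and let $j<j'$ be their rows in $v'$. Then $i,i'\notin L$ and $j,j'\notin R$. What remains are the weights of four sequences of two steps,
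  \begin{align*}
    G_1&:\ (i',j'),\,(i,j), & G_2&:\ (i',j),\,(i,j'),\\
    G_3&:\ (i,j'),\,(i',j), & G_4&:\ (i,j),\,(i',j'),
  \end{align*}
  where the first step uses $y$ and the second uses $x$. We must show
  \[ G_3=x\,\partial G_1,\qquad G_4=sG_1+\pi G_2 . \]

  \emph{Case 1: $k<j$.} All weights are $0$ or $1$. If $G_3\ne0$, then $j'$ does not join $R$ in the first step, so $i=j'$, and this contradicts $i'\le j$. Thus $G_3=0$. In the same way, $G_1\neq0$ requires $i'=j'$. If $i'=j'$, then $G_2=0$, and $G_1$ and $G_4$ both record whether $(i,j)$ is legal from $(L,R)$. If $i'\ne j'$, then $G_1=0$, and each of $G_2,G_4$ equals $1$ exactly when $i,i'\in[k]\cup R\cup\{j\}$ and no element of $R$ exceeds $j$.

  \emph{Case 2: $j\le k<j'$.} All four weights vanish unless $j\in L\cup\{i,i'\}$ and no element of $L$ is less than $j$. Furthermore, unless $i,i'\in[k]\cup R\cup\{j'\}$ and no element of $R$ exceeds $j'$, we have $G_1=G_3=G_4=0$ and $G_2\in\{0,y\}$, which suffices since $\pi y=0$. When all of these conditions hold, the weights are as follows.
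  \[
    \begin{array}{l|cccc}
      & G_1 & G_2 & G_3 & G_4\\\hline
      j<i & x & 0\text{ or }y & x & y\\
      j=i & 1+x & 0 & x & 1+y\\
      i<j<i' & -1 & 0\text{ or }y & 0 & -1\\
      j=i' & -1 & 1+y & 0 & 0\\
      i'<j & 0 & -1 & 0 & -1
    \end{array}
  \]

  \emph{Case 3: $j'\le k$.} All four weights vanish unless $j,j'\in L\cup\{i,i'\}$, no element of $L\setminus\{j\}$ is less than $j'$, and $i,i'\in[k]\cup R$. When these conditions hold, the weights are as follows.
  \[
    \begin{array}{ll|cccc}
      & & G_1 & G_2 & G_3 & G_4\\\hline
      j\in L, & j'<i & 0 & xy & 0 & xy\\
      j\in L, & j'=i & 0 & (1+x)y & 0 & xy\\
      j\in L, & i<j'\le i' & 0 & -y & 0 & 0\\
      j\in L, & i'<j' & 0 & 0 & 0 & 0\\
      j=i, & j'<i' & (1+x)y & 0 & -x & x(1+y)\\
      j=i, & j'=i' & (1+x)(1+y) & 0 & 0 & (1+x)(1+y)\\
      j=i, & i'<j' & -(1+x) & 0 & -x & -(1+y)\\
      j=i' & & 1 & -(1+y) & 0 & 0
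    \end{array}
  \]
  Both identities hold in every line of both tables, which proves Eq.~\eqref{e:commute}. The last assertion holds because $G_3\in\{0,x,-x\}$ in all cases.
\end{proof}

\subsection{Equal parts}
\label{sec:operators-ties}

When the parts of $\ba$ are far apart, Theorem~\ref{thm:column} is immediate from Proposition~\ref{prop:commute}. In general we must discard some terms and check that the rest remain distinct.

\begin{proof}[Proof of Theorem~\ref{thm:column}]
  Let $w=\std(\ba)$. Apply Eq.~\eqref{e:commute} to $\prod_pz_p^{\bar a_p}$ and take the part of degree $|\ba|+m$. This expresses $\key_{\ba}\,e_m(x_1,\ldots,x_k)$ as the sum of
  \[ (-1)^{\#\{\text{raised labels}\}}\;\Pi_v\Big(\prod_pz_p^{\bar a_p+\ind(p\in Z)}\Big) \]
  over all $v$ with $w\to_kv$ and all markings $Z$ of size $m$.

  Suppose $(v,Z)$ is not admissible. Then there is a label $p$ with $\bar a_p=\bar a_{p+1}$, $p\in Z$ and $p+1\notin Z$. Since $p$ precedes $p+1$ in $w$, it does so in $v$ by Proposition~\ref{prop:commute}. Hence $\Pi_v=\Pi_v\pi_{n-p}$, and the term vanishes because $\pi_{n-p}z_p=0$. By Eq.~\eqref{e:Pi}, the admissible pairs give Eq.~\eqref{e:column}.

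  It remains to recover an admissible pair from its shape $\bb$. Sorting $\bb$ determines $Z$. Call two labels \emph{equivalent} if they have the same values of $\bar a_p$ and of $\ind(p\in Z)$. Each equivalence class is an interval, and by Proposition~\ref{prop:commute} its labels occur in increasing order in $v$. So $v$ is determined by $\bb$ and the set $D=\{r\mid v_r\in Z\}$.

  Fix $h$. The number of rows $r\in D$ with $b_r=h$ is determined by $Z$. Each of them has $r\le k$, and so $a_r\le\bar a_{v_r}<h$. We claim they are the first rows among those with $a_r<b_r=h$, which determines $D$. If not, there are two such rows $r<s$ with $r\notin D$ and $s\in D$. Then $\bar a_{v_s}=h-1$ and $\bar a_{v_r}=h$, so $v_s<v_r$. Definition~\ref{def:arrow}(2) now gives $w_r\ge v_s$. As $a_r<h$, the label $w_r$ is equivalent to $v_s$. It therefore lies in $Z$ and occurs in $v$ in a row $s'\ge s>r$. This makes it a raised label in $Z$, a contradiction.
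\end{proof}

\subsection{Multiplication by the first variable}
\label{sec:operators-x1}

Suppose $j>a_1$ and $j-1$ is a part of $\ba$. Let $\ba^{+j}$ be the weak composition whose first $i$ parts, for each $i\ge1$, form the multiset $\{a_1,\ldots,a_i\}$ with one copy of its largest element less than $j$ replaced by $j$. Dually, suppose $1\le j\le c_1$ and $j$ is a part of $\bc$. Define $\bc^{-j}$ by replacing the smallest element at least $j$ by $j-1$. For $i\ge1$ we have
\begin{equation}
  \begin{aligned}
    \ba^{+j}[i,s]&=\max\big(\ba[i,s],\ \ba[i,j]+1\big) &&\text{if } s\le j,\\
    \bc^{-j}[i,s]&=\min\big(\bc[i,s],\ \bc[i,j]-1\big) &&\text{if } s\ge j,
  \end{aligned}
  \label{e:plusminus}
\end{equation}
and the counts for other $s$ are unchanged. For $i=n$, only the count with $s=j$ changes. Passing from $\ba$ to $\ba^{+j}$ increases the first part and no other.

The following is the case $k=1$ of the rule in \cite{AQ19}.

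\begin{corollary}
  \label{cor:x1}
  We have $x_1\key_{\ba}=\sum_j\key_{\ba^{+j}}$, summed over all $j$ for which $\ba^{+j}$ is defined.
\end{corollary}

\begin{proof}
  Take $k=m=1$ in Theorem~\ref{thm:column}, with $w=\std(\ba)$. Then $Z=\{q\}$, where $q=v_1\ge w_1$ is the largest label on a part of some size $j-1\ge a_1$. By Definition~\ref{def:arrow}(1), the intervals $(v_r,w_r]$ for $r>1$ partition $(w_1,q]$. Definition~\ref{def:arrow}(3) then holds exactly when the rows with nonempty intervals are the successive left-to-right maxima, after $w_1$, among the labels of $w$ that are at most $q$. So $v$ exists, is unique, and gives the shape $\ba^{+j}$.
\end{proof}

%
\section{Key determinants}
%
\label{sec:determinants}

We prove Theorem~\ref{thm:row} in two stages. In Section~\ref{sec:determinants-atoms}, we expand the product into atoms. In Section~\ref{sec:determinants-mobius}, we convert the expansion to the key basis.

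\subsection{Atom expansion}
\label{sec:determinants-atoms}

An atom expansion of $\key_{\ba}h_m(x_1,\ldots,x_k)$ follows from the insertion algorithms of \cite{AQ19,Ass21}. We need it in the form of inequalities, and we give a direct proof of that form.

\begin{definition}
  \label{def:T}
  Given $\ba$ and $\bc$, let $d(i,j)=\bc[i,j]-\ba[i,j]$ and $d_j=d(n,j)$. For $0\le k\le n$, set $T_k(\ba,\bc)=1$ if for every $j\ge1$ we have
  \begin{enumerate}
  \item $d_j\in\{0,1\}$;
  \item $d(i,j)\ge0$ for all $i$, and $d(i,j)\ge d_j$ for all $i\ge k$.
  \end{enumerate}
  Otherwise set $T_k(\ba,\bc)=0$.
\end{definition}

Condition (1) says that $\sort(\bc)/\sort(\ba)$ is a horizontal strip. If $k=0$ or $|\bc|=|\ba|$, then $T_k(\ba,\bc)=\ind(\bc\preceq\ba)$.

\begin{lemma}
  \label{lem:square}
  For $k\ge1$ and all $\ba,\bc$, we have
  $\sum_jT_k(\ba^{+j},\bc)=\sum_jT_k(\ba,\bc^{-j})$.
\end{lemma}

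\begin{proof}
  Let $d$ refer to the pair $(\ba,\bc)$. By Eq.~\eqref{e:plusminus}, both sides vanish unless this pair satisfies Definition~\ref{def:T}(2), so assume it does. Call $j$ \emph{good} if $d(i,j)\ge1$ for all $i\ge1$, and $d_s-\ind(s=j)\in\{0,1\}$ for all $s$. Only good $j$ contribute to either side, and they satisfy $a_1<j\le c_1$. Write $s\sim j$ if there is some $i\ge k$ with
  \[ \bc[i,s]=\bc[i,j]=\ba[i,s]+1=\ba[i,j]+1 . \]

  Let $j$ be good. We claim that $j$ contributes $1$ to the left side if and only if there is no $s<j$ with $d_s=1$ and $s\sim j$. Suppose first that $\ba^{+j}$ is defined. By Eq.~\eqref{e:plusminus}, $T_k(\ba^{+j},\bc)=1$ if and only if
  \[ \bc[i,s]\ge\ba[i,j]+1+\ind(i\ge k)\,d_s\qquad\text{for all } s<j \text{ and } i\ge1 . \]
  Since $\bc[i,s]\ge\bc[i,j]\ge\ba[i,j]+1$, this fails exactly when $\bc[i,s]=\ba[i,j]+1$ for some $i\ge k$ and some $s<j$ with $d_s=1$. In that case $d(i,s)\ge1$ forces $\ba[i,s]=\ba[i,j]$, so the condition is $s\sim j$. Suppose instead that $j-1$ is not a part of $\ba$. Then $j\ge2$ and $\ba[n,j-1]=\ba[n,j]$, so $1\ge d_{j-1}\ge d_j\ge1$ and $j-1\sim j$ with $i=n$. This proves the claim. By the same argument, $j$ contributes $1$ to the right side if and only if there is no $s>j$ with $d_s=1$ and $s\sim j$.

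  If some good $j$ has $d_j=2$, then it is the only good index. It is related to no $s$, since $d(i,j)\ge2$ for $i\ge k$. Both sides then equal $1$.

  Otherwise, let $j_1<\cdots<j_g$ be the good indices. We may assume $g\ge1$, so that $d_s\le 1$ for all $s$. Suppose $j$ is good, $d_s=1$, and $s\sim j$ by way of $i$. Then $d(r,s)=d(r,j)\ge1$ for $1\le r\le i$, and $d(r,s)\ge d_s=1$ for $r\ge k$. So $s$ is good. Moreover, if two good indices are related, then so are any two indices between them, by monotonicity of $\ba[i,\cdot]$ and $\bc[i,\cdot]$. Hence both sides equal $g-\#\{p\mid j_p\sim j_{p+1}\}$.
\end{proof}

\begin{theorem}
  \label{thm:atoms}
  For $0\le k\le n$, we have
  \begin{equation}
    \key_{\ba}\cdot h_m(x_1,\ldots,x_k)=\sum_{|\bc|=|\ba|+m}T_k(\ba,\bc)\,\atom_{\bc}.
    \label{e:atom-pieri}
  \end{equation}
\end{theorem}

\begin{proof}
  For $k=0$ this is Eq.~\eqref{e:atoms}. Let $k\ge1$ and use induction on $n$. Let $\mathcal T$ be the linear map sending $\key_{\ba}$ to the right side of Eq.~\eqref{e:atom-pieri}.

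  We first show that $\mathcal T$ commutes with multiplication by $x_1$. By Corollary~\ref{cor:x1} and the case $|\bc|=|\ba|+1$ of Lemma~\ref{lem:square}, the identity
  \[ [\atom_{\bc}]\,x_1f=\sum_j\,[\atom_{\bc^{-j}}]\,f \]
  holds for every key polynomial $f$, hence for every $f$. The two sides of Lemma~\ref{lem:square}, for $|\bc|=|\ba|+m+1$, are therefore $[\atom_{\bc}]\,\mathcal T(x_1\key_{\ba})$ and $[\atom_{\bc}]\,x_1\mathcal T(\key_{\ba})$.

  Next we prove Eq.~\eqref{e:atom-pieri} when $a_1>m+a_r$ for all $r\ge2$. Let a prime denote deletion of the first part. Whenever $c_1$ is a largest part of $\bc$, the definitions give
  \[ \key_{\bc}=x_1^{c_1}\key_{\bc'}(x_2,\ldots,x_n),\qquad \atom_{\bc}=x_1^{c_1}\atom_{\bc'}(x_2,\ldots,x_n). \]
  Expanding $h_m$ in powers of $x_1$ and using induction, the coefficient of $\atom_{\bc}$ on the left side is $\ind(c_1\ge a_1)\,T_{k-1}(\ba',\bc')$. If either this number or $T_k(\ba,\bc)$ is nonzero, then $c_1\ge a_1$ and all other parts of $\bc$ are less than $a_1$. For such $\bc$, the conditions of Definition~\ref{def:T} with $j>a_1$ hold for both pairs. Those with $j\le a_1$ agree for the two pairs, after shifting $i$ by one. So the two numbers are equal.

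  Finally, let $\ba$ be arbitrary. By Corollary~\ref{cor:x1}, for large $N$ the polynomial $x_1^N\key_{\ba}$ is a sum of key polynomials of the kind just treated. Hence
  \[ x_1^N\,\mathcal T(\key_{\ba})=\mathcal T(x_1^N\key_{\ba})=x_1^N\key_{\ba}\,h_m(x_1,\ldots,x_k), \]
  and we cancel $x_1^N$.
\end{proof}

\subsection{M\"obius inversion}
\label{sec:determinants-mobius}

We work in the exterior algebra on generators $\xi_1,\ldots,\xi_n$ and write $\xi(S)=\sum_{p\in S}\xi_p$. An interval $[u,v]$ with $u>v$ is empty. The next lemma performs all of the cancellation on one side of row $k$.

\begin{lemma}
  \label{lem:wedge}
  Let $u_1,\ldots,u_k\in[n+1]$ and $v_1,\ldots,v_k\in[n]$, and set
  \[ E_r=[u_r,v_r]\setminus\bigcup_{r'<r}[u_{r'},v_{r'}]. \]
  Then
  \[ \sum_y\xi_{y_1}\wedge\cdots\wedge\xi_{y_k}=\xi(E_1)\wedge\cdots\wedge\xi(E_k), \]
  summed over the words $y\in[n]^k$ with $u[i,p]\le y[i,p]\le v[i,p]$ for all $i\le k$ and all $p$.
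\end{lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial. The inequalities with $i=k$ depend only on the set $\{y_1,\ldots,y_k\}$. So the left side is obtained from
  \[ \xi(E_1)\wedge\cdots\wedge\xi(E_{k-1})\wedge\xi([n]) \]
  by deleting the basis elements that violate them. In this product we may replace $[n]$ by the complement $S$ of $E_1\sqcup\cdots\sqcup E_{k-1}=\bigcup_{r<k}[u_r,v_r]$.

  Consider a term with $y_r\in E_r$ for $r<k$ and $y_k\in S$. If $u_k\le y_k\le v_k$, then $u\le y\le v$ entry by entry, and the term survives. Conversely, suppose it survives. For $r<k$, the three numbers $u_r,y_r,v_r$ are all less than $y_k$ or all greater than $y_k$. So the inequality $y[k,y_k]\le v[k,y_k]$ gives $y_k\le v_k$, and $u[k,y_k+1]\le y[k,y_k+1]$ gives $u_k\le y_k$. Thus the surviving terms are those with $y_k\in E_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
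  By Theorem~\ref{thm:atoms} and Eq.~\eqref{e:atoms}, only those $\bb$ for which $\sort(\bb)/\sort(\ba)$ is a horizontal $m$-strip can occur. Fix such a $\bb$ and let $v=\std(\bb)$. For $y\in S_n$, let $\bc(y)$ have $r$th part $\bar b_{y_r}$. Comparing coefficients of $\atom_{\bc(y)}$ and using Proposition~\ref{prop:bruhat}(1), we get
  \[ T_k(\ba,\bc(y))=\sum_{\bc}\ind\big(y\preceq\std(\bc)\big)\,C(\ba,\bc,k;(m)), \]
  summed over the rearrangements $\bc$ of $\bb$. By Proposition~\ref{prop:bruhat}(2),
  \begin{equation}
    C(\ba,\bb,k;(m))=\sgn(v)\sum_{y\succeq v}\sgn(y)\,T_k(\ba,\bc(y)).
    \label{e:mobius}
  \end{equation}

  For $r\le k$, let $u_r$ be the least $p$ with $\bar b_p\ge a_r$, or $n+1$ if there is none. For $r>k$, let $u_r$ be the greatest $p$ with $\bar b_p\le a_r$, or $0$ if there is none. Definition~\ref{def:T}(2) says that, after sorting, $(c_1,\ldots,c_i)$ is entrywise at least $(a_1,\ldots,a_i)$ for $i\le k$, and $(c_{i+1},\ldots,c_n)$ is entrywise at most $(a_{i+1},\ldots,a_n)$ for $i\ge k$. Hence $y$ contributes to Eq.~\eqref{e:mobius} if and only if, for all $p$,
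  \begin{gather*}
    u[i,p]\le y[i,p]\le v[i,p]\qquad(i\le k),\\
    \#\{r>i\mid u_r\le p\}\le\#\{r>i\mid y_r\le p\}\le\#\{r>i\mid v_r\le p\}\qquad(i\ge k).
  \end{gather*}
  The first line involves only $y_1,\ldots,y_k$, and the second only $y_{k+1},\ldots,y_n$. Words with a repeated letter vanish in the exterior algebra, so the sum of $\xi_{y_1}\wedge\cdots\wedge\xi_{y_n}$ over the contributing $y$ splits into two factors. Lemma~\ref{lem:wedge} evaluates the first. It also evaluates the second, once the order of the rows and of the labels is reversed.

  The labels $v_s$ for $s\in I_r$ form the interval $[u_r,v_r]$ if $r\le k$, and $[v_r,u_r]$ if $r>k$. The sum is therefore
  \[ \Big(\sum_{s\in B_1}\xi_{v_s}\Big)\wedge\cdots\wedge\Big(\sum_{s\in B_n}\xi_{v_s}\Big)=\det M_k(\ba,\bb)\;\xi_{v_1}\wedge\cdots\wedge\xi_{v_n}, \]
  which proves Eq.~\eqref{e:row}.

  Each column of $M_k(\ba,\bb)$ has at most one $1$ in the first $k$ rows and at most one $1$ in the others. Expand repeatedly along columns with a single $1$; each expansion forces one value of any transversal. If this exhausts the matrix, there is a unique transversal and the determinant is its sign. If a zero column appears, there is no transversal and the determinant is $0$. Otherwise we reach the incidence matrix of a bipartite multigraph, with rows as vertices and columns as edges. The rows on the two sides have equal sums, so the determinant is $0$. A transversal now assigns to each vertex its own incident edge. Following these edges leads to a cycle, and reversing the cycle gives a second transversal.
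\end{proof}

%
\section{Key obstruction}
%
\label{sec:obstruction}

We now prove Theorem~\ref{thm:characters}. Since $\chi^\lambda(\rho)=\langle s_\lambda,p_\rho\rangle$, we collect the structure constants into symmetric functions and try to build products of power sums from them. Section~\ref{sec:obstruction-products} provides products, Section~\ref{sec:obstruction-insert} provides signs, and Section~\ref{sec:obstruction-power} provides a substitute for $p_r$.

\subsection{Realizable functions}
\label{sec:obstruction-products}

\begin{definition}
  A symmetric function $F$ is \emph{realized} by the triple $(\ba,\bb,k)$ if
  \[ F=\pm\sum_\lambda C(\ba,\bb,k;\lambda)\,s_\lambda . \]
\end{definition}

For example, $s_\lambda$ is realized by taking $k=n$, $\ba=(0,\ldots,0)$, and $\bb$ the reverse of $\lambda$.

\begin{lemma}
  \label{lem:product}
  A product of realizable functions is realizable. The length of the new triple is the sum of the lengths, and its size is polynomial in the sum of the sizes.
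\end{lemma}

\begin{proof}
  Consider two triples $(\ba,\bb,k)$ and $(\ba',\bb',k')$; the construction for more is the same. Adding a constant to all parts of $\ba'$ and $\bb'$ does not change the function realized, so assume these parts exceed all parts of $\ba$ and $\bb$. Let
  \[ \hat\ba=(a_1,\ldots,a_k,\ a'_1,\ldots,a'_{k'},\ a_{k+1},\ldots,a_n,\ a'_{k'+1},\ldots,a'_{n'}), \]
  define $\hat\bb$ likewise, and let $\hat k=k+k'$. By the Cauchy identity,
  \[ \sum_\lambda C(\hat\ba,\hat\bb,\hat k;\lambda)\,s_\lambda(t_1,\ldots,t_N)=[\key_{\hat\bb}]\ \key_{\hat\ba}\prod_{j=1}^N\sum_{m\ge0}t_j^m\,h_m(x_1,\ldots,x_{\hat k}). \]
  Theorem~\ref{thm:row} writes this as a sum over chains of weak compositions from $\hat\ba$ to $\hat\bb$, weighted by products of determinants.

  A nonzero determinant has every $I_r$ nonempty. So along a contributing chain the first $\hat k$ parts weakly increase and the others weakly decrease. In particular, the $r$th part stays between $\hat a_r$ and $\hat b_r$, and the rows of the second triple stay longer than those of the first. Each horizontal strip condition then splits into one condition for each triple. Each $I_r$ contains only rows from the same triple as $r$, so each determinant factors as well. Thus the sum is the product of the sums for the two triples.
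\end{proof}

\subsection{Inserting exponents}
\label{sec:obstruction-insert}

For weakly decreasing $\bb$, the coefficient of $\key_{\bb}$ can be read from a Schur expansion.

\begin{lemma}
  \label{lem:dominant}
  Let $\theta$ be a weak composition with $\theta_{i+1}-\theta_i\in\{0,1\}$ for all $i$. Suppose $\bb+\theta$ is weakly decreasing, and $b_i=b_{i+1}$ whenever $\theta_i=\theta_{i+1}$. Then $[\key_{\bb}]\,f=[s_{\bb+\theta}]\,\pi_{w_0}(x^\theta f)$ for every polynomial $f$.
\end{lemma}

\begin{proof}
  Take $f=\key_{\bc}=\pi_{i_1}\cdots\pi_{i_r}x^\mu$, with $\mu=\sort(\bc)$ and $r$ minimal. If $\theta_i=\theta_{i+1}$, then $\pi_ix^\theta=x^\theta$, and otherwise $\pi_ix^\theta=0$. By Eq.~\eqref{e:adjoint}, $\pi_{w_0}(x^\theta f)$ vanishes unless all of $i_1,\ldots,i_r$ are of the first kind. In that case it equals $\pi_{w_0}x^{\mu+\theta}$, which is $0$ or $s_{\mu+\theta}$ because $\mu+\theta+\delta$ is weakly decreasing. So $s_{\bb+\theta}$ occurs only if $\mu=\bb$ and each $s_{i_j}$ fixes $\bb$, that is, only if $\bc=\bb$. For $\bc=\bb$ it occurs with coefficient $1$.
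\end{proof}

\begin{lemma}
  \label{lem:chain}
  Let $f$ be symmetric in $x_1,\ldots,x_k$. Suppose $\theta_{i+1}-\theta_i\in\{0,1\}$ for $i<k$, and $\theta_{k+1}=\theta_k+1$. Then
  \[ \pi_1\cdots\pi_k\big(x^{(\theta_1,\ldots,\theta_{k+1})}f\big)=x^{(\theta_1+1,\,\theta_1+1,\,\theta_2+1,\ldots,\theta_k+1)}\;\partial_1\cdots\partial_k\big(x_{k+1}^{\theta_k-\theta_1}f\big). \]
\end{lemma}

\begin{proof}
  We show by descending induction on $i$ that $\pi_i\cdots\pi_k(x^\theta f)$ equals
  \[ x^{(\theta_1,\ldots,\theta_{i-1},\,\theta_i+1,\,\theta_i+1,\,\theta_{i+1}+1,\ldots,\theta_k+1)}\;\partial_i\cdots\partial_k\,g,\qquad g=x_{k+1}^{\theta_k-\theta_i}f . \]
  The case $i=k$ is immediate from $\pi_k=\partial_kx_k$. So is the step from $i$ to $i-1$ when $\theta_{i-1}=\theta_i$. When $\theta_{i-1}=\theta_i-1$, the step amounts to
  \[ \partial_{i-1}\,x_i\,\partial_i\cdots\partial_k\,g=\partial_{i-1}\partial_i\cdots\partial_k\,x_{k+1}\,g . \]
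  Since $x_j\partial_j=\partial_jx_{j+1}+1$, the two sides differ by a sum of terms $\partial_{i-1}\cdots\partial_kg$ with one $\partial_j$, $i\le j\le k$, left out. In each of them $\partial_{j-1}$ commutes past the later operators and annihilates $g$.
\end{proof}

For $\nu$ with at most $k$ parts, we have
\begin{equation}
  \partial_1\cdots\partial_k\big(x_{k+1}^P\,s_\nu(x_1,\ldots,x_k)\big)=\Delta_{(\nu_1+k-1,\ldots,\nu_k,\,P)}\big/\Delta_{(k,\ldots,1,0)} .
  \label{e:insert}
\end{equation}
So Lemma~\ref{lem:chain} inserts an exponent into an alternant, in the manner of the Bernstein operators \cite[\S I.5]{Mac95}. To iterate this, let $\Maya(\lambda)=\{\lambda_i-i\mid i\ge1\}$.

\begin{definition}
  Fix integers $m_1<\cdots<m_u<0$, with $u\ge1$. If some $m_j$ lies in $\Maya(\lambda)$, set $\iota(s_\lambda)=0$. Otherwise let $\tau$ be the partition with $\Maya(\tau)+u=\Maya(\lambda)\cup\{m_1,\ldots,m_u\}$, and set
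  \[ \iota(s_\lambda)=(-1)^{\#\{(i,j)\,\mid\,\lambda_i-i>m_j\}}\,s_\tau . \]
\end{definition}

\begin{proposition}
  \label{prop:insert}
  For any skew shape $\alpha/\beta$, the function $\sum_\lambda\langle s_{\alpha/\beta},\iota(s_\lambda)\rangle\,s_\lambda$ is realized by a triple of size polynomial in $|\alpha|+|m_1|$.
\end{proposition}

\begin{proof}
  Let $P=\ell(\alpha)$, and regard $\alpha$ and $\beta$ as having $P+1$ parts. Set
  \[ c_j=j-1-m_j,\qquad l_j=m_j-m_1+1,\qquad k=c_1+P,\qquad n=k+u . \]
  Then $c_1\ge\cdots\ge c_u\ge1$, and the interval $[l_j,k+j]$ has $c_j+P+1$ elements. Let
  \[ \theta=(0^{c_1},1,2,\ldots,P+u),\qquad \Gamma_j=\pi_{l_j}\pi_{l_j+1}\cdots\pi_{k+j-1}. \]

  Let $f_0=s_\lambda(x_1,\ldots,x_k)$, and apply $\Gamma_1,\ldots,\Gamma_u$ in turn to $x^\theta f_0$. By Lemma~\ref{lem:chain} and induction, $\Gamma_j$ changes the exponents of the monomial factor on $[l_j,k+j]$ from
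  \[ \big((j-1)^{c_j},\,j,\ldots,j+P\big)\qquad\text{to}\qquad\big(j^{\,c_j+1},\,j+1,\ldots,j+P\big), \]
  where superscripts denote repetition. It replaces $f_{j-1}$ by
  \[ f_j=\partial_{l_j}\cdots\partial_{k+j-1}\big(x_{k+j}^Pf_{j-1}\big), \]
  which is symmetric in $x_{l_j},\ldots,x_{k+j}$. The final result is $x^{\theta^*}f_u$, where $\theta^*$ is weakly increasing, has entries at most $n$, and does not depend on $\lambda$.

  Let $d=n-P-1$, and note that $d\ge c_1$ and $d\ge l_u$. We claim that
  \begin{equation}
    f_u(0,\ldots,0,x_{d+1},\ldots,x_n)=\pm\,\iota(s_\lambda)(x_{d+1},\ldots,x_n),
    \label{e:iota}
  \end{equation}
  with a sign independent of $\lambda$. The variables before $x_{l_j}$ are not touched from the $j$th stage on, so we may set them to zero before that stage. Suppose inductively that $f_{j-1}$ then becomes $\pm s_\nu$ in $c_j+P$ variables, where
  \[ \Maya(\nu)+j-1=\Maya(\lambda)\cup\{m_1,\ldots,m_{j-1}\}. \]
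  If $\ell(\nu)\le c_j+P$, then Eq.~\eqref{e:insert} adjoins $P-(c_j+P)+j-1=m_j$ to this set. The result is zero if $m_j$ is already present. Otherwise, sorting the exponents contributes the sign $(-1)^{c_j+P-\#\{i\mid\lambda_i-i>m_j\}}$. If $\ell(\nu)>c_j+P$, then $s_\nu$ vanishes in these variables. In this case the set omits an integer less than $m_j-P$, so $\iota(s_\lambda)$ is zero or is indexed by a partition with more than $P+1$ parts. Both sides of Eq.~\eqref{e:iota} then vanish. This proves the claim.

  Now let $A=\alpha_1+n$, and set
  \[ \hat\alpha=(A^d,\alpha_1+n,\ldots,\alpha_{P+1}+n),\qquad\hat\beta=(A^d,\beta_1+n,\ldots,\beta_{P+1}+n). \]
  Let $\bb=\hat\alpha-\theta$. Since $\hat\beta-\theta^*$ is weakly decreasing and nonnegative, we may define $\ba$ by
  \[ \key_{\ba}=\Gamma_1^*\cdots\Gamma_u^*\,x^{\hat\beta-\theta^*}, \]
  where $\Gamma_j^*$ is the product $\Gamma_j$ written in reverse order. Lemma~\ref{lem:dominant} applies because $c_1\le d$. Together with Eq.~\eqref{e:adjoint}, it gives
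  \[ C(\ba,\bb,k;\lambda)=[s_{\hat\alpha}]\,\pi_{w_0}\big(x^\theta f_0\,\key_{\ba}\big)=[s_{\hat\alpha}]\,\pi_{w_0}\big(x^{\hat\beta}f_u\big). \]
  A monomial $x^\gamma$ of $x^{\hat\beta}f_u$ contributes only if $\gamma+\delta$ is a rearrangement of $\hat\alpha+\delta$. As $\gamma_i\ge A$ for $i\le d$, this forces $\gamma_1=\cdots=\gamma_d=A$. So we may set $x_1,\ldots,x_d$ to zero in $f_u$ and compute in the last $P+1$ variables. By Eq.~\eqref{e:iota}, the result is $\pm[s_\alpha]\,s_\beta\,\iota(s_\lambda)=\pm\langle s_{\alpha/\beta},\iota(s_\lambda)\rangle$.
\end{proof}

The restriction $m_j<0$ can be avoided by placing extra rows on top of $\lambda$.

\begin{definition}
  A symmetric polynomial $G(t_1,\ldots,t_\ell)$ is \emph{$q$-realizable with width $K$} if there is a realizable $F$, all of whose Schur terms $s_\nu$ have $\nu_1\le K$, such that
  \[ G=\pm\sum_{\lambda_1\le K}\langle F,s_{(K^q,\lambda)}\rangle\,s_\lambda(t_1,\ldots,t_\ell). \]
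\end{definition}

The condition on $F$ says that it has degree at most $K$ in each variable, and the sum is the coefficient of $(t'_1\cdots t'_q)^K$ in $F(t'_1,\ldots,t'_q,t_1,\ldots,t_\ell)$. Hence, by Lemma~\ref{lem:product}, a product of $q$-realizable polynomials is $q$-realizable, and the widths add. The Schur polynomial $s_\alpha$ is $q$-realizable with width $\alpha_1$ for every $q$.

\begin{lemma}
  \label{lem:contract}
  Let $t=(t_1,\ldots,t_\ell)$ and $y=(y_1,\ldots,y_u)$. Let $\alpha/\beta$ be a skew shape, and let $\alpha_1+\ell+u>\eta_1>\cdots>\eta_u\ge0$. Define $G$ by
  \[ \Delta_\delta(t)\,G(t)=[y^\eta]\ \Delta_\delta(t,y)\,s_{\alpha/\beta}(t,y). \]
  Then for every $q>\eta_1$, the polynomial $G$ is $q$-realizable with width $\alpha_1+u$, by a triple of size polynomial in $|\alpha|+\ell+q$.
\end{lemma}

\begin{proof}
  Let $\lambda$ have at most $\ell$ parts. If $\lambda+\delta$ and $\eta$ share an entry, then $[s_\lambda]\,G=0$. Otherwise their entries together form $\tau+\delta$ for a partition $\tau$ with at most $\ell+u$ parts, and
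  \[ [s_\lambda]\,G=(-1)^{\#\{(i,j)\,\mid\,\lambda_i+\ell-i<\eta_j\}}\,\langle s_{\alpha/\beta},s_\tau\rangle . \]
  Write $L=\alpha_1$ and $K=L+u$. This coefficient vanishes unless $\tau_1\le L$, which is equivalent to $\lambda_1\le K$.

  Let $F$ be given by Proposition~\ref{prop:insert} for the skew shape $(L^q,\alpha)/\beta$ and the negative integers $\eta_j-\ell-q$. The shape has at most $L$ columns, so every Schur term $s_\nu$ of $F$ has $\nu_1\le K$. For $\lambda_1\le K$, the function $\iota(s_{(K^q,\lambda)})$ is zero if $\lambda+\delta$ meets $\eta$. Otherwise it is $s_{(L^q,\tau)}$, multiplied by the sign above and by $(-1)^{(q+\ell)u}$. Finally,
  \[ \langle s_{(L^q,\alpha)/\beta},s_{(L^q,\tau)}\rangle=\langle s_{\alpha/\beta},s_\tau\rangle . \]
  To see this, conjugate all partitions and work in $L$ variables, where adding $q$ full columns is multiplication by $(x_1\cdots x_L)^q$.
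\end{proof}

\subsection{Power sums}
\label{sec:obstruction-power}

For $1\le j\le\ell$, let
\[ g_j=\prod_{i\ne j}(t_i+t_j)^3\prod_{\substack{i<i'\\ i,i'\ne j}}\frac{t_i^4-t_{i'}^4}{t_i-t_{i'}} . \]
Each $g_j$ has degree at most $3(\ell-1)$ in each variable. Its lexicographically leading term is $t^{3\delta}$, independently of $j$. This allows $\sum_jt_j^rg_j$ to play the role of $p_r$.

\begin{lemma}
  \label{lem:gadget}
  For $r>4\ell$, the polynomial $G_r=2\sum_{j=1}^\ell t_j^{\,r}g_j$ is $4\ell$-realizable with width $r+3\ell-2$, by a triple of size polynomial in $r$.
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem:contract} with $u=\ell$ and $q=4\ell$. Let the entries of $\eta$ be $4\ell-3$ and the numbers $4i+2$ for $0\le i\le\ell-2$. Let $\alpha/\beta$ be the disjoint union of the staircase $(2\ell-1,\ldots,1)$, a row of length $2\ell$, and a row of length $r-2\ell-1$. Then $\alpha_1=r+2\ell-2$, and in $2\ell$ variables
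  \[ \Delta_\delta\,s_{\alpha/\beta}=\Delta_{2\delta}\,h_{2\ell}\,h_{r-2\ell-1},\qquad 2\delta=(4\ell-2,\ldots,2,0). \]
  We must show that the resulting polynomial $G$ is $\pm G_r$.

  Say that $\gamma$ \emph{interlaces} $\gamma'$ if $\gamma_1\ge\gamma'_1>\gamma_2\ge\gamma'_2>\cdots$. By the classical Pieri rule, the coefficient of an alternant $\Delta_\gamma$ of the correct degree is the number of $\gamma'$ such that $\gamma$ interlaces $\gamma'$, $\gamma'$ interlaces $2\delta$, and $|\gamma'|=|2\delta|+2\ell$. Only those $\gamma$ that contain all entries of $\eta$ matter. Interlacing gives $\gamma_1\ge4\ell-2$ and $\gamma_3\le4\ell-4$, so these have $\gamma_2=4\ell-3$.

  The last $2\ell-1$ entries thus stay in $[0,4\ell-3]$, and their sum grows by at most $2\ell-1$ at each of the two stages. Both rows have length at least $2\ell$, so the first entries absorb the remainder and impose no condition. In the exterior algebra of $\ZZ[z]/(z^{4\ell-2})$, multiplying each factor of $z^{p_1}\wedge z^{p_2}\wedge\cdots$ by $(1-z)^{-1}$ gives the sum over all exponent sequences that interlace the decreasing sequence $p$. So the coefficient of $\Delta_\gamma$ is the coefficient of $z^{\gamma_2}\wedge\cdots\wedge z^{\gamma_{2\ell}}$ in
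  \[ \frac{z^{4\ell-4}}{(1-z)^2}\wedge\cdots\wedge\frac{z^{2}}{(1-z)^2}\wedge\frac{1}{(1-z)^2}. \]

  For $0\le i\le\ell-2$, replace the numerator $z^{4i}$ by $z^{4i}(1-z^2)^3$. This change is unitriangular, so the product is unaffected, and the corresponding factors become
  \[ \varphi_i(z)=z^{4i}(1-z)(1+z)^3=z^{4i}\,(1+2z-2z^3-z^4). \]
  No exponent from $\eta$ occurs in any $\varphi_i$. The other $\ell$ factors have numerators $z^{4\ell-4}$ and $z^{4i+2}$. Their coefficients at the exponents from $\eta$ form a triangular matrix with diagonal $2,1,\ldots,1$. Let $D$ be the degree of $\Delta_\delta(t)G(t)$. Each monomial of this alternating polynomial has exactly one exponent that is at least $4\ell-2$. Grouping monomials by the variable $t_j$ that carries it, we obtain
  \[ \Delta_\delta(t)\,G(t)=\pm2\sum_{j=1}^\ell(-1)^{j-1}\,t_j^{D}\,\det\big(\varphi_i(t_{i'}/t_j)\big)_{0\le i\le\ell-2,\ i'\ne j}. \]
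  Up to a power of $t_j$ and a sign independent of $j$, the determinant is
  \[ \prod_{i\ne j}(t_j-t_i)(t_j+t_i)^3\prod_{\substack{i<i'\\ i,i'\ne j}}(t_i^4-t_{i'}^4). \]
  Dividing by $\Delta_\delta(t)$ gives $G=\pm2\sum_jt_j^{r'}g_j$ with $r'=D-4\binom\ell2$. Since $|\eta|=2\ell^2-1$, we have $D=2\binom{2\ell}2+(r-1)-|\eta|=r+4\binom\ell2$. Thus $r'=r$.
\end{proof}

It remains to remove the factors $g_j$. We do this by scaling the parts of $\rho$ and comparing exponents modulo the scale, a device also used in \cite{IPP}.

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
  Let $\ell=\ell(\lambda)$, $N=\ell(\rho)$ and $M=4N\ell+1$. By Lemma~\ref{lem:gadget}, the polynomial
  \[ G=s_{(M-1)\delta}(t_1,\ldots,t_\ell)\;G_{M\rho_1}\cdots G_{M\rho_N} \]
  is $4\ell$-realizable with width $K=(M-1)(\ell-1)+Mm+N(3\ell-2)$. Let $(\ba,\bb,k)$ be the resulting triple. Each construction above is explicit, so the triple has size polynomial in $m$ and is computed in polynomial time. Set
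  \[ \Lambda=M\lambda+(M-1+3N)\delta,\qquad \nu=(K^{4\ell},\Lambda). \]
  Since $\Lambda_1\le K$, we have $C(\ba,\bb,k;\nu)=\pm[s_\Lambda]\,G$. As $\Delta_\delta\,s_{(M-1)\delta}=\Delta_{M\delta}$,
  \[ [s_\Lambda]\,G=2^N\sum_{j_1,\ldots,j_N}\big[t^{M(\lambda+\delta)+3N\delta}\big]\ \Big(\Delta_{M\delta}\prod_{i=1}^Nt_{j_i}^{M\rho_i}\Big)\Big(\prod_{i=1}^Ng_{j_i}\Big). \]
  All exponents in the first factor are multiples of $M$. All exponents in the second lie between $0$ and $3N(\ell-1)<M$. So the second factor must contribute the monomial $t^{3N\delta}$, which is its leading term and has coefficient $1$. Therefore
  \[ [s_\Lambda]\,G=2^N\,[t^{\lambda+\delta}]\ \Delta_\delta\,p_\rho=2^N\chi^\lambda(\rho), \]
  by the Frobenius character formula.
\end{proof}

%
%

\end{document}
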